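\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\dmu}{d_{\mu}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\tl}{\mathit{tl}}
\newcommand{\R}{\mathbb{R}}

\title{Approximating the $\mu$-Calculus Distance without Discount\\
for Probabilistic Systems in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The undiscounted pseudometric of Desharnais, Gupta, Jagadeesan and Panangaden
is the standard efficiently computable bound on how far two states of a
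labelled Markov chain can disagree about a property. This bound can be
exponentially close to one when the actual disagreement is exponentially small.
We study the tight bound, namely the largest disagreement on a formula of the
quantitative modal $\mu$-calculus. We prove that it equals the least total
variation distance between the runs of two chains on a common state space that
are bisimilar to the given states. Our main result is that this distance can be
approximated within $\epsilon$ in time polynomial in $1/\epsilon$ and the size
of the chain, without discount and without a bound on the horizon. Computing it
exactly is $\#\mathrm{P}$-hard. If labels determine successors, the distance is
the total variation distance on infinite traces, and the error can be made
relative. The algorithm rests on Fej\'er's kernel, which turns the solution of
an infinite-dimensional fixed point equation into an exact supersolution with
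polynomially many Fourier coefficients.
\end{abstract}

\section{Introduction}

When transitions carry probabilities, two states seldom behave in exactly the
same way, and \emph{behavioural pseudometrics} are used to measure by how much
they differ. We consider \emph{labelled Markov chains}. The best known
pseudometrics for these are due to Desharnais, Gupta, Jagadeesan and Panangaden
\cite{DGJP04}. They are indexed by a discount factor, and they vanish precisely
on the pairs of states that are probabilistic bisimilar in the sense of Larsen
and Skou \cite{LS91}. The member $d_1$ of this family, which has no discount, is
of particular use in verification, because it bounds the difference in the
probability of every linear-time property \cite{CBW12}.

Van Breugel, Sharma and Worrell \cite{BSW08} gave the first algorithm that
approximates $d_1$, starting from a fixed point characterization and its
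Kantorovich--Rubinstein dual. Chen, van Breugel and Worrell \cite{CBW12} later
computed $d_1$ exactly in polynomial time. However, the bound that $d_1$
provides can be very weak. Our running example has five states and is described
by $O(r)$ bits. Two of its states are at least $1-2^{1-r}$ apart according to
$d_1$. Yet they differ by at most $2^{1-r/2}$ on every linear-time property, and
on every formula of the quantitative modal $\mu$-calculus
\cite{HK97,MM07,M12}.\footnote{We use the calculus with convex combinations, as
in \cite{M12}. Calculi that contain truncated addition or subtraction of
constants, such as the one in \cite{AMRS08}, induce $d_1$. Several of these
logics are compared in \cite{M14}.} The loss arises because $d_1$ adds up the
discrepancies of successive steps, whereas statistical evidence grows only with
the square root of the number of steps. It is therefore most serious in the
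undiscounted case.

One could turn to the \emph{trace distance}, the total variation distance
between the distributions on label sequences. Chen and Kiefer \cite{CK14} showed
that it can be approximated. For finite words, Kiefer \cite{K18} proved that
approximation with the error given in binary is $\#\mathrm{P}$-hard and in
PSPACE, and that the strict threshold problem is undecidable. Further
computable upper bounds are given in \cite{BBLM15,CMP19}. For Markov chains
whose states are visible, Feng, Liu and Liu \cite{FLL24} gave an approximation
scheme, which Fu \cite{Fu26} extended to mixtures. These schemes take time
polynomial in the number of steps. Without discount, the number of steps that
matter can be exponential in the size of the chain.

The main contribution of this paper is a polynomial-time approximation scheme
for the \emph{$\mu$-calculus distance} $\dmu$, the supremum over all formulae of
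the difference between their values in two states. It works for every finite
labelled Markov chain, and its running time does not depend on any horizon or
mixing time (Theorem~\ref{thm:main}). We first characterize $\dmu$ by a fixed
point equation whose unknowns are functions of a likelihood ratio. From this
equation we derive a duality theorem, which says that $\dmu$ is the smallest
total variation distance between runs that can be achieved by aligning the two
states up to bisimilarity (Theorem~\ref{thm:dual}). It follows that $\dmu$ lies
between the trace distance and $d_1$, and that it is the trace distance if
labels determine successors. Next, we reduce the equation to a convex program of
polynomial dimension, without making any error per step. In the appendices we
obtain relative error when labels determine successors, and we show that the
dependence on the accuracy cannot be logarithmic unless counting is easy.

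\section{Systems and distances}

We begin with the systems and with the statistical notions that we need.

\begin{defi}
A \emph{labelled Markov chain} $\langle S,\tau,\ell\rangle$ consists of
\begin{itemize}
\item a finite set $S$ of $n$ states,
\item a function $\tau:S\times S\to[0,1]\cap\mathbb{Q}$ with
$\sum_{u}\tau(s,u)=1$ for all $s$, and
\item a function $\ell$ that assigns a label to each state.
\end{itemize}
It is \emph{deterministic} if no state has two different successors with the
same label, where $u$ is a successor of $s$ if $\tau(s,u)>0$.
\end{defi}

Probabilities are fractions written in binary, and $D$ denotes the product of
their denominators. The systems of \cite{BSW08} are a special case: give each
terminal state a self-loop and one label, and give all other states a second
label. We write $\tau(s,E)=\sum_{u\in E}\tau(s,u)$ and
$(\tau f)(s)=\sum_u\tau(s,u)f(u)$.

\begin{exa}\label{exa:coins}
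Let $r\ge1$, $\eta=4^{-r}$ and $\delta=8^{-r}$. Our running example compares a
fair coin with a slightly biased one. Its states are $\hd_0,\hd_1$, labelled
heads, $\tl_0,\tl_1$, labelled tails, and an absorbing state $\mathit{end}$ with
a label of its own. For $i\in\{0,1\}$, both $\hd_i$ and $\tl_i$ have the
following transition probabilities.
\[
\begin{array}{c|c|c}
\hd_i&\tl_i&\mathit{end}\\\hline
(1-\delta)(\tfrac12+i\eta)&(1-\delta)(\tfrac12-i\eta)&\delta
\end{array}
\]
The chain is deterministic, and it makes about $8^r$ tosses on average.
\end{exa}

\begin{defi}
Let $\sim_0$ be $S\times S$, and let $s\sim_1t$ if $\ell(s)=\ell(t)$. For
$k\ge1$, let $s\sim_{k+1}t$ if $s\sim_kt$ and $\tau(s,E)=\tau(t,E)$ for all
$\sim_k$-classes $E$. States are \emph{bisimilar} if they are related by every
$\sim_k$. The \emph{level} of a pair of states that are not bisimilar is the
largest $k$ such that $\sim_k$ relates them.
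\end{defi}

Each refinement that changes the relation adds a class. So levels are less than
$n$, and they can be computed in polynomial time. We write $Z$ for the set of
pairs that have equal labels but are not bisimilar.

\begin{defi}
Let $P$ and $Q$ be probability measures with densities $p$ and $q$, and let
$a,b\ge0$. The \emph{overlap} of $aP$ and $bQ$ is
\[
\ov(aP,bQ)=\int\min(ap,bq)
=\min_{\chi}\ a\Bigl(1-\int\chi\,dP\Bigr)+b\int\chi\,dQ,
\]
where $\chi$ ranges over the measurable functions into $[0,1]$. The \emph{total
variation distance} of $P$ and $Q$ is $1-\ov(P,Q)$. The \emph{trace distance}
$\dtr(s,t)$ is the total variation distance between the distributions of the
infinite label sequences generated from $s$ and from $t$.
\end{defi}

We use three standard facts. Total variation distance does not increase when
both measures are pushed along the same map. It is at most
$(2-2\int\sqrt{pq})^{1/2}$. For measures on infinite sequences, the overlap is
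the limit of the overlaps of the distributions of the prefixes of length $k$.

\begin{exa}\label{exa:trace}
For the trace distributions of $\hd_0$ and $\hd_1$ in Example~\ref{exa:coins},
summing over the number of tosses gives
\[
\int\sqrt{pq}=\frac{\delta}{1-(1-\delta)f},\qquad
f=\frac{\sqrt{1+2\eta}+\sqrt{1-2\eta}}{2}\ge1-2\eta^2 .
\]
Thus $1-\int\sqrt{pq}\le2\eta^2/\delta=2^{1-r}$, and
$\dtr(\hd_0,\hd_1)\le2^{1-r/2}$.
\end{exa}

\section{Behavioural pseudometrics}

We now define the distance that we shall approximate, and we recall what we need
about $d_1$. From here on the chain $\langle S,\tau,\ell\rangle$ is fixed.

\begin{defi}
The formulae of our logic are given by
\[
\varphi::=q\mid l\mid\neg\varphi\mid\varphi\wedge\varphi\mid
\varphi+_q\varphi\mid\lozenge\varphi,
\]
where $q\in[0,1]\cap\mathbb{Q}$ and $l$ is a label. The value
$\sem{\varphi}:S\to[0,1]$ of $q$ is the constant $q$, and that of $l$ is the
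indicator function of $\ell^{-1}(l)$. Furthermore,
\begin{align*}
\sem{\neg\varphi}&=1-\sem{\varphi},&
\sem{\varphi\wedge\psi}&=\min(\sem{\varphi},\sem{\psi}),\\
\sem{\varphi+_q\psi}&=q\sem{\varphi}+(1-q)\sem{\psi},&
\sem{\lozenge\varphi}&=\tau\sem{\varphi}.
\end{align*}
The \emph{$\mu$-calculus distance} is
$\dmu(s,t)=\sup_\varphi\bigl(\sem{\varphi}(s)-\sem{\varphi}(t)\bigr)$.
\end{defi}

Because of negation, we may put absolute values around the difference, so $\dmu$
is a pseudometric. Let $C$ be the closure in $[0,1]^S$ of the set of all
$\sem{\varphi}$. The set $C$ is compact and convex, contains the constants, and
is closed under $\min$, $\max$, $f\mapsto1-f$ and $f\mapsto\tau f$. By induction
on formulae, its elements are constant on bisimilarity classes.

The full $\mu$-calculus also has least and greatest fixed points, over variables
that occur positively. They have no effect on the distance, which justifies its
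name.

\begin{prop}
The value of every closed formula with fixed points belongs to $C$.
\end{prop}
\begin{proof}
We show by induction that the value of a formula is nonexpansive, for the
maximum norm, as a function of the values of its free variables, and that it
lies in $C$ if they do. For the connectives above this is clear. The body of a
fixed point formula is monotone and, by induction, continuous in the bound
variable. Its least and greatest fixed points are therefore the limits of its
iterates from $0$ and from $1$. Both properties hold for the iterates and pass
to the limits.
\end{proof}

The logic of Desharnais et al.\ has the connective $\varphi\ominus q$, with
value $\max(\sem{\varphi}-q,0)$, in place of $+_q$. It can turn the pair of
values $(\frac12+\eta,\frac12)$ into $(\eta,0)$. So it treats a small bias as if
it were a small chance of an event that is impossible on the other side. About
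the resulting pseudometric $d_1$ we use only the following
\cite[Section~4]{BSW08}, \cite{CBW12}. It is $0$ on bisimilar pairs and $1$ on
pairs with different labels. For all other pairs,
\begin{equation}\label{eq:kant}
d_1(s,t)=\min_\alpha\sum_{u,v}\alpha(u,v)\,d_1(u,v),
\end{equation}
where $\alpha$ ranges over the couplings of $\tau(s,\cdot)$ and $\tau(t,\cdot)$.

\begin{exa}\label{exa:kant}
In Example~\ref{exa:coins}, an optimal coupling stops both coins together with
probability $\delta$ and produces different labels with probability
$(1-\delta)\eta$. Hence
$1-d_1(\hd_0,\hd_1)=\delta/(\delta+(1-\delta)\eta)\le2^{1-r}$.
\end{exa}

Call a set $R\subseteq[0,1]^2$ \emph{admissible} if it is convex, contains all
points $(x,x)$, and is closed under $(x,y)\mapsto(1-x,1-y)$. Such a set is
closed under $\neg$ and $+_q$, applied coordinatewise. It is also closed under
$\wedge$.

\begin{lem}\label{lem:adm}
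An admissible set is closed under coordinatewise minima.
\end{lem}
\begin{proof}
Let $(x,y),(x',y')\in R$. Up to symmetry, the only case to consider is $x\le x'$
and $y'\le y$, where the minimum is $(x,y')$. If $x\le y'$, this point lies
between $(x,x)$ and $(x,y)$. Otherwise it lies between $(y',y')$ and $(x',y')$.
\end{proof}

To bound $\dmu$ from above, we replace the two states by bisimilar ones that
live on a single state space, and compare their runs.

\begin{defi}
An \emph{alignment} of $s_1$ and $s_2$ consists of a countable set $X$ and, for
$i=1,2$, a real transition function $\tau_i$ on $X$, a map $\rho_i:X\to S$ and a
point $x_i\in X$, such that $\ell\circ\rho_1=\ell\circ\rho_2$,
$\rho_i(x_i)=s_i$, and
\[
\tau_i(x,\rho_i^{-1}(u))=\tau(\rho_i(x),u)\qquad\text{for all $x\in X$, $u\in S$.}
\]
Its \emph{cost} is the total variation distance between the distributions on
$X^\omega$ of the $\tau_1$-run from $x_1$ and the $\tau_2$-run from $x_2$.
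\end{defi}

\begin{prop}\label{prop:weak}
Every alignment of $s_1$ and $s_2$ has cost at least $\dmu(s_1,s_2)$.
\end{prop}
\begin{proof}
If $x_1\ne x_2$ then the cost is one, so let $x_1=x_2$. For $x\in X$, let $R_x$
consist of the pairs $(\mathbb{E}^1_x\chi,\mathbb{E}^2_x\chi)$, where
$\chi:X^\omega\to[0,1]$ is measurable and $\mathbb{E}^i_x$ refers to the
$\tau_i$-run from $x$. This set is admissible. It suffices to prove that
\[
\bigl(\sem{\varphi}(\rho_1(x)),\sem{\varphi}(\rho_2(x))\bigr)\in R_x
\]
for all $x$, and we use induction on $\varphi$. Constants and labels give points
on the diagonal. Admissibility and Lemma~\ref{lem:adm} cover $\neg$, $+_q$ and
$\wedge$. For $\lozenge\varphi$, choose for each $x'$ a function $\chi_{x'}$
that witnesses the claim for $\varphi$ at $x'$, and put
$\chi(x\,x'\cdots)=\chi_{x'}(x'\cdots)$. Then
\[
\mathbb{E}^i_x\chi=\sum_{x'}\tau_i(x,x')\sem{\varphi}(\rho_i(x'))
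=\sem{\lozenge\varphi}(\rho_i(x)).\qedhere
\]
\end{proof}

\section{A fixed point characterization and a duality}

A single number per pair of states does not carry enough information for a
recursive description of $\dmu$. We therefore attach weights to the two states.

\begin{defi}
For a pair $z=(s,t)$ and $a,b\ge0$, let
\[
W_z(a,b)=\min_{f\in C}\ a(1-f(s))+bf(t).
\]
\end{defi}

We have $\dmu(z)=1-W_z(1,1)$. The function $W_z$ is concave, nondecreasing and
positively homogeneous, and $0\le W_z(a,b)\le\min(a,b)$. It is $0$ if the labels
of $s$ and $t$ differ, and it is $\min(a,b)$ if $s$ and $t$ are bisimilar.

In the recursion, the coupling in \eqref{eq:kant} is replaced by two measures,
each of which respects only one marginal. Such pairs occur in relational program
logics \cite{BO13} and in unbalanced optimal transport \cite{CPSV18}, from which
we take the name.

\begin{defi}
A \emph{semi-coupling} for $z=(s,t)$ is a pair $c=(\alpha,\beta)$ of nonnegative
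functions on $S\times S$ with $\sum_v\alpha_{uv}=\tau(s,u)$ for all $u$ and
$\sum_u\beta_{uv}=\tau(t,v)$ for all $v$. They form a polytope $\Gamma(z)$.
\end{defi}

\begin{thm}\label{thm:fix}
If the states of $z$ have the same label, then
\[
W_z(a,b)=\max_{(\alpha,\beta)\in\Gamma(z)}\sum_{y\in S\times S}
W_y(a\alpha_y,b\beta_y).
\]
\end{thm}
\begin{proof}
Let $z=(s,t)$. The set $R=\{((\tau g)(s),(\tau g)(t))\mid g\in C\}$ is compact
and admissible. By Lemma~\ref{lem:adm} and induction, it contains
$(\sem{\varphi}(s),\sem{\varphi}(t))$ for every $\varphi$. Here labels give
diagonal points since $\ell(s)=\ell(t)$, and the case of $\lozenge$ holds by the
definition of $R$. As $\tau g\in C$ for $g\in C$, it follows that
$R=\{(f(s),f(t))\mid f\in C\}$. Therefore
\begin{equation}\label{eq:one}
W_z(a,b)=\min_{g\in C}\ a\sum_u\tau(s,u)(1-g(u))+b\sum_v\tau(t,v)g(v).
\end{equation}
Next, for a family $(f_{uv})\in C^{S\times S}$ and a semi-coupling
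$(\alpha,\beta)$, consider
\[
\sum_{u,v}\bigl(a\alpha_{uv}(1-f_{uv}(u))+b\beta_{uv}f_{uv}(v)\bigr).
\]
This is affine in the family and in the semi-coupling, and both range over
compact convex sets. Minimizing first over the family and then maximizing gives
the right-hand side of the theorem. By the minimax theorem, that number equals
\begin{equation}\label{eq:two}
\min_{(f_{uv})}\ a\sum_u\tau(s,u)\max_v(1-f_{uv}(u))
+b\sum_v\tau(t,v)\max_uf_{uv}(v).
\end{equation}
Taking all $f_{uv}$ equal shows that \eqref{eq:two} is at most \eqref{eq:one}.
Conversely, given a family, the function $g=\max_u\min_vf_{uv}$ lies in $C$. It
satisfies $g(u)\ge\min_vf_{uv}(u)$ and $g(v)\le\max_uf_{uv}(v)$. So
\eqref{eq:one} is at most \eqref{eq:two}.
\end{proof}

We can now show that the bound of Proposition~\ref{prop:weak} is attained.

\begin{thm}\label{thm:dual}
$\dmu(s,t)$ is the minimum cost of an alignment of $s$ and $t$.
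\end{thm}
\begin{proof}
If $\ell(s)\ne\ell(t)$ then $\dmu(s,t)=1$, and the alignment with $X=S$ will do.
Assume that the labels agree. A \emph{history} is a finite sequence of equally
labelled pairs that starts with $(s,t)$. Let $X$ consist of the histories and
two copies of $S$. On a history, $\rho_1$ and $\rho_2$ return the two states of
its last pair. On the copies they return the underlying state, and $\tau_1$ and
$\tau_2$ both follow $\tau$ within each copy. Both runs start at the history
$(s,t)$.

We define weights $a_\gamma,b_\gamma$ and transitions by induction on the
history $\gamma$, starting with the weights $1,1$. Let $z$ be the last pair of
$\gamma$, and let $(\alpha,\beta)$ attain the maximum in Theorem~\ref{thm:fix}
for $W_z(a_\gamma,b_\gamma)$. For each equally labelled pair $y$, put
\[
\tau_1(\gamma,\gamma y)=\alpha_y,\quad\tau_2(\gamma,\gamma y)=\beta_y,\quad
a_{\gamma y}=a_\gamma\alpha_y,\quad b_{\gamma y}=b_\gamma\beta_y .
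\]
For each pair $(u,v)$ with different labels, $\tau_1$ sends mass $\alpha_{uv}$
to the first copy of $u$, and $\tau_2$ sends mass $\beta_{uv}$ to the second
copy of $v$. The marginal conditions on $(\alpha,\beta)$ make this an alignment.

Since $W$ vanishes on pairs with different labels, the sum of
$W_{\mathrm{last}(\gamma)}(a_\gamma,b_\gamma)$ over the histories of length $k$
equals $W_{(s,t)}(1,1)$ for every $k$. Now $a_\gamma$ and $b_\gamma$ are the
probabilities that the two runs begin with the successive prefixes of $\gamma$.
So the prefix distributions of length $k$ have overlap at least
$\sum_\gamma\min(a_\gamma,b_\gamma)\ge W_{(s,t)}(1,1)$. Letting $k$ grow shows
that the cost is at most $\dmu(s,t)$.
\end{proof}

For the algorithm we rewrite Theorem~\ref{thm:fix} in logarithmic coordinates.
For a bounded function $v:\R\to\R$, let
\[
\hat v(a,b)=\sqrt{ab}\;v(\ln(a/b))
\]
if $ab>0$, and $\hat v(a,b)=0$ otherwise. We call $v$ the \emph{profile} of
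$\hat v$. The profile of $\min(a,b)$ is $m(x)=e^{-|x|/2}$, and that of $W_z$ is
$w_z(x)=W_z(e^{x/2},e^{-x/2})$. Thus $0\le w_z\le m$ and $\dmu(z)=1-w_z(0)$.

\begin{defi}
For a family $v=(v_y)_{y\in S\times S}$ of bounded functions on $\R$ and a
semi-coupling $c=(\alpha,\beta)$, let
\[
(A_cv)(x)=\sum_{y:\ \alpha_y\beta_y>0}\sqrt{\alpha_y\beta_y}\;
v_y\bigl(x+\ln(\alpha_y/\beta_y)\bigr),
\qquad
(\Delta v)_z=\sup_{c\in\Gamma(z)}A_cv .
\]
We call $v$ a \emph{supersolution} if $v_z\ge(\Delta v)_z$ for all $z\in Z$, and
a \emph{subsolution} if $v_z\le(\Delta v)_z$ for all $z\in Z$.
\end{defi}

By Theorem~\ref{thm:fix}, $w$ is both. Each $A_c$ is linear and order-preserving,
and it commutes with translations of $x$. The next lemma takes over the role of
a discount factor. Put
\[
\kappa=\frac1{8D^2},\qquad H=(2/\kappa)^n .
\]
The number $\log H$ is polynomial in the size of the chain. Let
$h_z=H(1-(\kappa/2)^k)$ if $z$ has level $k$, and let $h_z=H$ if $z$ is
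bisimilar. Then $0\le h_z\le H$, and $h_z\ge1$ on $Z$. We regard $h$ as a family
of constant functions.

\begin{lem}\label{lem:gap}
For all $z\in Z$ and $c\in\Gamma(z)$, we have $A_ch\le h_z-1$.
\end{lem}
\begin{proof}
Let $z=(s,t)$ have level $k\ge1$, and let $c=(\alpha,\beta)$. By the
Cauchy--Schwarz inequality, the weights $\sqrt{\alpha_y\beta_y}$ sum to at most
one. For the same reason, the total weight $\theta$ of the pairs related by
$\sim_k$ satisfies
\[
\theta\le\sum_E\sqrt{\tau(s,E)\tau(t,E)}
=1-\frac12\sum_E\Bigl(\sqrt{\tau(s,E)}-\sqrt{\tau(t,E)}\Bigr)^2,
\]
where $E$ ranges over the $\sim_k$-classes. For some $E$ the two probabilities
differ by at least $1/D$, so their square roots differ by at least $1/(2D)$.
Hence $\theta\le1-\kappa$. All other pairs have level at most $k-1$. Therefore
\begin{align*}
A_ch&\le\theta H+(1-\theta)H\bigl(1-(\kappa/2)^{k-1}\bigr)\\
&\le H-\kappa H(\kappa/2)^{k-1}
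=h_z-H(\kappa/2)^k\le h_z-1.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:comp}
Let $v$ be a subsolution and $v'$ a supersolution. If $v_y\le v'_y$ for all
$y\notin Z$, then $v\le v'$.
\end{prop}
\begin{proof}
Suppose that the supremum $\sigma$ of $(v_z(x)-v'_z(x))/h_z$ over $z\in Z$ and
$x\in\R$ is positive. It is finite, and $v\le v'+\sigma h$ for all pairs. For
$z\in Z$, Lemma~\ref{lem:gap} gives
\[
v_z\le(\Delta(v'+\sigma h))_z\le v'_z+\sigma(h_z-1)\le v'_z+\sigma(1-1/H)h_z .
\]
This contradicts the choice of $\sigma$.
\end{proof}

\begin{cor}\label{cor:order}
\mbox{}
\begin{enumerate}
\item $\dtr\le\dmu\le d_1$.
\item If $s$ and $t$ are bisimilar then $\dmu(s,t)=0$. Otherwise
$\dmu(s,t)\ge1/H$.
\item If the chain is deterministic then $\dmu=\dtr$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The labels along the two runs of an alignment have the trace distributions
of the two states. So $\dtr\le\dmu$ by Theorem~\ref{thm:dual}. The family
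$v_z=(1-d_1(z))m$ agrees with $w$ outside $Z$. It is a subsolution, as we see by
taking both $\alpha$ and $\beta$ to be an optimal coupling in \eqref{eq:kant}.
Proposition~\ref{prop:comp} gives $v\le w$, and evaluation at $0$ gives
$\dmu\le d_1$.

(2) The first claim was noted above. The family $h/H$ is a supersolution that
dominates $w$ outside $Z$. So $w_z(0)\le1-(\kappa/2)^k\le1-1/H$ if $z$ has level
$k$.

(3) Let $O_z(a,b)$ be the overlap of the trace distributions of the states of
$z$, with weights $a$ and $b$. Its profile $o_z$ agrees with $w_z$ outside $Z$.
For $z=(s,t)\in Z$, splitting the traces by their second label gives
\begin{equation}\label{eq:det}
O_z(a,b)=\sum_{(u,v)}O_{(u,v)}\bigl(a\tau(s,u),b\tau(t,v)\bigr),
\end{equation}
where $(u,v)$ ranges over the equally labelled pairs of successors. Each
successor occurs in at most one such pair. Hence the weights in \eqref{eq:det}
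extend to a semi-coupling, by giving the mass of each remaining successor to an
arbitrary pair with that component. So $o$ is a subsolution, $o\le w$, and
$\dmu\le\dtr$.
\end{proof}

\begin{exa}
By Corollary~\ref{cor:order} and Examples~\ref{exa:trace} and~\ref{exa:kant},
\[
\dmu(\hd_0,\hd_1)\le2^{1-r/2}\qquad\text{while}\qquad
d_1(\hd_0,\hd_1)\ge1-2^{1-r}.
\]
\end{exa}

\section{The algorithm}

In the running example, the argument $x$ of the profiles moves by about $4^{-r}$
in each of about $8^r$ steps. Iterating $\Delta$ therefore takes exponential
time. Rounding $x$ to a grid of polynomial size introduces an error in every
step that is far larger than the step itself. Instead, we use a space of
functions on which translation is exact.

Our starting point is that a nonnegative combination of translates of a
supersolution is again a supersolution. Krylov \cite{Kr00} used this principle
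to analyse numerical schemes for Bellman equations. We choose the combination so
that the result is a trigonometric polynomial of low degree, and then optimize
over such polynomials, in the manner of approximate linear programming
\cite{FR03}.

Let $\epsilon\in(0,1)$ be the accuracy, and let $z_0$ be the pair of interest.
We assume that $z_0\in Z$, since otherwise its distance is $0$ or $1$. Put
\[
T=2\lceil\log_2(16/\epsilon)\rceil,\qquad K=\lceil(4T/\epsilon)^2\rceil,\qquad
x_j=\frac{jT}{2K}\quad(0\le j<2K).
\]
Let $\mathcal{T}$ be the space of real trigonometric polynomials with period $T$
and degree less than $K$. It is closed under translation. Fej\'er's kernel
\[
F(\theta)=\frac1T\sum_{|k|<K}\Bigl(1-\frac{|k|}{K}\Bigr)e^{2\pi ik\theta/T}
\]
belongs to $\mathcal{T}$, is nonnegative, and has integral one over a period.

\begin{defi}
If $v$ is continuous with period $T$, its \emph{smoothing} $Jv\in\mathcal{T}$ is
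given by
\[
(Jv)(x)=\int_{-T/2}^{T/2}F(\theta)\,v(x-\theta)\,d\theta .
\]
If $v$ is continuous and $0\le v\le m$, its \emph{periodization} is
$v^\circ(x)=\sum_{k\in\mathbb{Z}}v(x+kT)$.
\end{defi}

Both operations are linear, order-preserving, and commute with every $A_c$. As
$e^{-T/2}\le\epsilon/16$, summing geometric series gives
\begin{equation}\label{eq:per}
v\le v^\circ\le m^\circ\le2,\qquad v^\circ(0)\le v(0)+\epsilon/4 .
\end{equation}

We need two properties of smoothing. The first lets us check an inequality at
$2K$ points only.

\begin{lem}\label{lem:grid}
For $p\in\mathcal{T}$, we have
$(Jp)(x)=\frac{T}{2K}\sum_jp(x_j)F(x-x_j)$. In particular, if $p(x_j)\ge-\nu$
for all $j$, then $Jp\ge-\nu$ everywhere.
\end{lem}
\begin{proof}
The number $(Jp)(x)$ is the integral over a period of
$\theta\mapsto F(x-\theta)p(\theta)$. This function has degree less than $2K$,
so its mean equals its average over the $2K$ equally spaced points. For the
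second claim, apply the formula to $p+\nu$.
\end{proof}

The second says that smoothing changes our functions only a little. Call $v\ge0$
\emph{tame} if $v(x')\le e^{|x-x'|/2}v(x)$ for all $x$ and $x'$. The function
$m$ is tame. So is each $w_z$, because $W_z$ is nondecreasing and homogeneous.
Periodization and smoothing preserve tameness.

\begin{lem}\label{lem:smooth}
Let $\xi=\epsilon/16$. If $v$ is tame with period $T$, then
\[
(1-\xi)v\le Jv\le v+\xi\sup v .
\]
\end{lem}
\begin{proof}
Tameness gives $v(x-\theta)\ge(1-|\theta|/2)v(x)$ and
$v(x-\theta)-v(x)\le(|\theta|/2)\sup v$. So it suffices to bound
$\frac12\int|\theta|F(\theta)\,d\theta$ by $\xi$, where we integrate over
$[-T/2,T/2]$. On this interval $|\theta|\le(T/2)|\sin(\pi\theta/T)|$. From the
first Fourier coefficient of $F$ we get
$\int\sin^2(\pi\theta/T)F(\theta)\,d\theta=1/(2K)$. By the Cauchy--Schwarz
inequality,
\[
\frac12\int|\theta|F(\theta)\,d\theta\le\frac{T}{4\sqrt{2K}}\le\xi .\qedhere
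\]
\end{proof}

To evaluate $\Delta v$ efficiently, we need the functions $\hat v_y$ to be
concave. Let $v$ be bounded and smooth, and write $Lv=v/4-v''$. The second
derivative of $a\mapsto\hat v(a,1)$ is $-a^{-3/2}(Lv)(\ln a)$. Since $\hat v$ is
homogeneous, and continuous on the closed quadrant, we obtain
\begin{equation}\label{eq:conc}
\hat v\text{ is concave}\iff Lv\ge0 .
\end{equation}
The operator $L$ multiplies the Fourier coefficient at frequency $\omega$ by
$1/4+\omega^2$. Hence it is injective on $\mathcal{T}$ and commutes with $J$.
The Fourier transform of $m$ is $1/(1/4+\omega^2)$. So $\psi=Jm^\circ$ satisfies
$0\le\psi\le2$ and $L\psi=F$, and explicitly
\[
\psi(x)=\frac1T\sum_{|k|<K}\frac{1-|k|/K}{1/4+(2\pi k/T)^2}\,e^{2\pi ikx/T}.
\]

We are ready to state the convex program.

\begin{defi}
Let $\Lambda=[0,1]^{Z\times\{0,\dots,2K-1\}}$. For $\lambda\in\Lambda$, the
family $p^\lambda$ is given by
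\[
p^\lambda_z(x)=\begin{cases}
\sum_j\lambda_{z,j}\,\psi(x-x_j)&\text{if $z\in Z$,}\\
(J\psi)(x)&\text{if $z$ is bisimilar,}\\
0&\text{otherwise.}
\end{cases}
\]
Its \emph{violation} and its \emph{objective value} are
\begin{align*}
\nu(\lambda)&=\max\Bigl(0,\ \max_{z\in Z,\ j}\
(\Delta p^\lambda)_z(x_j)-p^\lambda_z(x_j)\Bigr),\\
G(\lambda)&=(Jp^\lambda_{z_0})(0)+H\,\nu(\lambda).
\end{align*}
\end{defi}

\begin{prop}\label{prop:sound}
For all $\lambda\in\Lambda$, we have $G(\lambda)\ge w_{z_0}(0)-3\epsilon/16$.
\end{prop}
\begin{proof}
Write $p=p^\lambda$ and $\nu=\nu(\lambda)$. Let $z\in Z$ and $c\in\Gamma(z)$.
The function $p_z-A_cp$ is a finite linear combination of translates of elements
of $\mathcal{T}$, so it lies in $\mathcal{T}$. It is at least $-\nu$ at every
$x_j$. By Lemma~\ref{lem:grid}, $A_c(Jp)\le Jp_z+\nu$ everywhere. For
$v'=Jp+\nu h$, Lemma~\ref{lem:gap} now gives
\[
A_cv'\le Jp_z+\nu+\nu(h_z-1)=v'_z .
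\]
Thus $v'$ is a supersolution. On pairs with different labels it is zero. On
bisimilar pairs it is at least $J^3m^\circ$, which is at least $(1-\xi)^3m$ by
Lemma~\ref{lem:smooth} and \eqref{eq:per}. Proposition~\ref{prop:comp}, applied
to the subsolution $(1-\xi)^3w$, yields
\[
G(\lambda)\ge v'_{z_0}(0)\ge(1-\xi)^3w_{z_0}(0)\ge w_{z_0}(0)-3\xi .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:complete}
For some $\lambda\in\Lambda$, we have $G(\lambda)\le w_{z_0}(0)+5\epsilon/8$.
\end{prop}
\begin{proof}
For $z\in Z$, let $q_z=Jw_z^\circ\in\mathcal{T}$. The translate
$x\mapsto w_z(x+\theta)$ is the profile of the concave function
$(a,b)\mapsto W_z(ae^{\theta/2},be^{-\theta/2})$. As $q_z$ is obtained by
summing and integrating such translates with nonnegative weights, $\hat q_z$ is
concave. So $Lq_z\ge0$ by \eqref{eq:conc}. Put
\[
\lambda_{z,j}=\frac{T}{2K}(Lq_z)(x_j)\ge0 .
\]
Then $\lambda\in\Lambda$, because
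\[
\sum_j\lambda_{z,j}=\int_0^TLq_z=\frac14\int_0^Tq_z
=\frac14\int_\R w_z\le\frac14\int_\R m=1 .
\]
By Lemma~\ref{lem:grid},
$Lp^\lambda_z=\sum_j\lambda_{z,j}F(\cdot-x_j)=JLq_z=LJq_z$. Since $L$ is
injective on $\mathcal{T}$, we get $p^\lambda_z=J^2w_z^\circ$. The same equation
holds for $z\notin Z$ by definition.

For $z\in Z$ and $c\in\Gamma(z)$ we have $A_cw\le w_z$. Periodizing and then
smoothing twice gives $A_cp^\lambda\le p^\lambda_z$. Hence $\nu(\lambda)=0$.
Three applications of Lemma~\ref{lem:smooth}, together with \eqref{eq:per}, give
\[
G(\lambda)=(J^3w^\circ_{z_0})(0)\le w^\circ_{z_0}(0)+6\xi
\le w_{z_0}(0)+\epsilon/4+3\epsilon/8 .\qedhere
\]
\end{proof}

To minimize $G$ we use the ellipsoid method. Gr\"otschel, Lov\'asz and Schrijver
\cite[Section~4.3]{GLS88} prove that weak linear optimization over a convex
body, given by a weak membership oracle and by explicit inscribed and
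circumscribed balls, takes oracle-polynomial time. We need the following
consequence. By a simplex we mean a set $\{x\ge0\mid\sum_ix_i\le1\}$, so a cube
is a product of simplices.

\begin{prop}\label{prop:ellipsoid}
Let $U\subseteq\R^d$ be a product of simplices, and let $f:U\to[-R,R]$ be
continuous and convex. Given an oracle that approximates $f$ at rational points
to any requested number of bits, $\min f$ can be approximated within $2^{-k}$ in
time polynomial in $d$, $k$ and $\log R$.
\end{prop}
\begin{proof}
The convex body $\{(x,y)\mid x\in U,\ f(x)\le y\le R+2\}$ lies in the ball of
radius $d+R+2$ around the origin. It contains the ball of radius $1/(2d)$ around
$(\frac1{2d},\dots,\frac1{2d},R+1)$. The oracle decides weak membership. Weak
minimization of $y$ with tolerance $\varepsilon$ determines $\min f$ up to
$\varepsilon$ times a polynomial in $d$ and $R$.
\end{proof}

The algorithm is as follows.
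\begin{quote}\ttfamily
approximate($z_0$, $\epsilon$):\\
\hspace*{1.5em}compute bisimilarity and $Z$\\
\hspace*{1.5em}if $z_0$ is bisimilar, return $0$\\
\hspace*{1.5em}if the labels of $z_0$ differ, return $1$\\
\hspace*{1.5em}compute $g$ within $\epsilon/4$ of
$\min_{\lambda\in\Lambda}G(\lambda)$\\
\hspace*{1.5em}return $1-g$
\end{quote}

\begin{thm}\label{thm:main}
Given a labelled Markov chain, states $s$ and $t$, and a rational $\epsilon>0$,
a rational number within $\epsilon$ of $\dmu(s,t)$ can be computed
deterministically in time polynomial in $1/\epsilon$ and the bit size of the
input.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:sound} and~\ref{prop:complete}, the number $g$ is
within $\epsilon$ of $w_{z_0}(0)=1-\dmu(z_0)$. It remains to bound the running
time. We apply Proposition~\ref{prop:ellipsoid} at two levels.

First, fix a rational $\lambda\in\Lambda$, a pair $z=(s',t')\in Z$ and an index
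$j$. Then
\[
(\Delta p^\lambda)_z(x_j)=\max_{(\alpha,\beta)\in\Gamma(z)}
\sum_y\hat p^\lambda_y\bigl(e^{x_j/2}\alpha_y,\ e^{-x_j/2}\beta_y\bigr).
\]
Each $Lp^\lambda_y$ is $0$, or $JF$, or a nonnegative combination of translates
of $F$. By \eqref{eq:conc}, the sum is a continuous concave function of
$(\alpha,\beta)$. It is bounded by $4K$, since $0\le p^\lambda_y\le4K$. Write
$\alpha_{uv}=\tau(s',u)\alpha'_{uv}$ and $\beta_{uv}=\tau(t',v)\beta'_{uv}$,
where the rows of $\alpha'$ and the columns of $\beta'$ are probability
distributions. Dropping one entry from each distribution presents $\Gamma(z)$ as
an affine image of a product of $2n$ simplices. At a rational point, the sum has
polynomially many terms, built from square roots, logarithms and cosines. It can
be evaluated to $k$ bits in time polynomial in $k$, $K$ and the size of the
data. So $(\Delta p^\lambda)_z(x_j)$ can be approximated to $k$ bits in
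polynomial time.

Doing this for all $z$ and $j$, with $\lceil\log_2H\rceil+O(1)$ additional bits,
approximates $G(\lambda)$ to $k$ bits. The family $p^\lambda$ is affine in
$\lambda$ and each $A_c$ is linear, so $G$ is convex. It is also continuous and
bounded by $4K(1+H)$. The cube $\Lambda$ has dimension at most $2Kn^2$. Since
$K$ and $\log H$ are polynomial, a second use of
Proposition~\ref{prop:ellipsoid} completes the proof.
\end{proof}

The exponentially large constant $H$ affects only the precision of the
arithmetic. The dimension of the program depends only on $n$ and $\epsilon$.

\section{Conclusion}

We have shown that the largest difference that a quantitative $\mu$-calculus
formula can detect between two states of a labelled Markov chain can be
approximated in polynomial time, without discount. This distance bounds all
linear-time properties, is never larger than $d_1$, and can be exponentially
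small where $d_1$ is close to one.

Several ingredients are classical. Describing a pair of distributions by its
weighted overlaps goes back to Blackwell \cite{B53}. Distances with one fixed
weight were used by Chistikov, Murawski and Purser \cite{CMP19} to bound
differential privacy. The proof of Theorem~\ref{thm:fix} follows the pattern of
Kantorovich duality. Fourier analysis of the logarithm of a likelihood ratio
appears in kernel methods \cite{VZ12} and in privacy accounting \cite{ZDW22}. To
our knowledge, Theorems~\ref{thm:dual}, \ref{thm:main} and~\ref{thm:rel} are
new. In particular, we know of no earlier scheme for the total variation
distance of deterministic chains that is polynomial when the horizon is
unbounded.

We have not settled the complexity of the trace distance for general chains. For
those, $\dmu$ is only an upper bound, and it is positive on states that are
trace equivalent without being bisimilar. Two further questions remain open. The
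first is whether the error in Theorem~\ref{thm:main} can be made relative for
all chains. The second concerns systems with nondeterminism. There the fixed
point equation contains both a minimum and a maximum, so supersolutions need not
be closed under averaging, and our argument does not apply.

\appendix

\section{Relative error for deterministic chains}

For a deterministic chain, equation \eqref{eq:det} is linear, so the Fourier
modes can be treated one at a time. This gives a stronger guarantee.

\begin{thm}\label{thm:rel}
For deterministic labelled Markov chains, a number between $(1-\epsilon)\dtr(s,t)$
and $(1+\epsilon)\dtr(s,t)$ can be computed deterministically in time polynomial
in $1/\epsilon$ and the bit size of the input.
\end{thm}
\begin{proof}
We may assume that $z_0=(s,t)\in Z$ and $\epsilon<1$. Write $d=\dtr(z_0)$. By
Corollary~\ref{cor:order}, $d\ge1/H$.

Consider the paths $\gamma$ from $z_0$ through equally labelled pairs of
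successors that stay in $Z$ until they end in a bisimilar pair. Let $p_\gamma$
and $q_\gamma$ be the probabilities of the two components of $\gamma$, and let
$x_\gamma=\ln(p_\gamma/q_\gamma)$. Unfold \eqref{eq:det} $k$ times. By
Lemma~\ref{lem:gap}, the paths that are still in $Z$ contribute at most
$H(1-1/H)^k$. Hence
\[
1-d=\sum_\gamma\min(p_\gamma,q_\gamma)
=\sum_\gamma\sqrt{p_\gamma q_\gamma}\,m(x_\gamma).
\]
The probability density $\phi(\omega)=4/(\pi(1+4\omega^2))$ on $[0,\infty)$
satisfies $m(x)=\int_0^\infty\cos(\omega x)\phi(\omega)\,d\omega$. Therefore
\[
d=\int_0^\infty g(\omega)\phi(\omega)\,d\omega,\qquad
g(\omega)=1-\sum_\gamma\sqrt{p_\gamma q_\gamma}\cos(\omega x_\gamma).
\]

The function $g$ can be evaluated efficiently. Indeed,
$g(\omega)=1-\operatorname{Re}f_{z_0}$, where $f$ is $1$ on bisimilar pairs and
solves the linear system
\[
f_{(s',t')}=\sum_{(u,v)}\sqrt{\tau(s',u)\tau(t',v)}\;
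e^{i\omega\ln(\tau(s',u)/\tau(t',v))}f_{(u,v)}\qquad((s',t')\in Z).
\]
The sum ranges over the equally labelled pairs of successors. By
Lemma~\ref{lem:gap}, the matrix of this system has operator norm at most $1-1/H$
for the norm $\max_z|f_z|/h_z$. So rounding its entries to $k+O(\log(nH))$ bits
and solving exactly gives $g(\omega)$ to $k$ bits.

The paths $\gamma$ determine disjoint sets of traces. Hence $0\le g\le2$ and
$\sum_\gamma|p_\gamma-q_\gamma|\le2d$. The geometric mean is at most the
logarithmic mean, so
$\sqrt{p_\gamma q_\gamma}\,|x_\gamma|\le|p_\gamma-q_\gamma|$. It follows that
$g$ has Lipschitz constant at most $2d$.

Let $\Omega=4H/\epsilon$, $\zeta=1/\lceil8(2+\log_2\Omega)/\epsilon\rceil$ and
$\omega_j=(1+\zeta)^j-1$. Let $N$ be the least index with $\omega_N\ge\Omega$.
Then $N=O(\epsilon^{-1}\log^2\Omega)$ and $\omega_N\le4\Omega$. We approximate
$d$ by
\[
\sum_{j<N}g(\omega_j)\int_{\omega_j}^{\omega_{j+1}}\phi(\omega)\,d\omega .
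\]
Since $\omega_{j+1}-\omega_j=\zeta(1+\omega_j)$, the error on $[0,\omega_N]$ is
at most
\[
2d\zeta\int_0^{\omega_N}(1+\omega)\phi(\omega)\,d\omega
\le2d\zeta(2+\ln\Omega)\le\epsilon d/4 .
\]
The omitted tail is at most $2/(\pi\Omega)\le\epsilon d/4$. Finally, we evaluate
the sum within $\epsilon/(4H)\le\epsilon d/4$, which takes polynomial time.
\end{proof}

\section{Dependence on the accuracy}

Unlike $d_1$, the distance $\dmu$ cannot be computed exactly in polynomial time,
unless every function in $\#\mathrm{P}$ can. We use the result of Bhattacharyya
et al.\ \cite{BGM23} that it is $\#\mathrm{P}$-hard to compute the total
variation distance between two product distributions on $\{0,1\}^k$ with
rational marginals.

\begin{prop}
Approximating $\dmu$ within an error given in binary is $\#\mathrm{P}$-hard, even
for deterministic chains.
\end{prop}
\begin{proof}
For each of the two product distributions, take states $(i,b)$ with $0\le i\le k$
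and $b\in\{0,1\}$, labelled $b$. From $(i-1,b)$, move to $(i,b')$ with the
probability that coordinate $i$ equals $b'$. From $(k,b)$, move to an absorbing
state with a new label. The resulting chain is deterministic. By
Corollary~\ref{cor:order}, the distance $\dmu$ between the two states $(0,0)$ is
the total variation distance of the product distributions. This is an integer
multiple of $1/D'$, where $D'$ is the product of the denominators of all the
marginals. An approximation within $1/(3D')$ therefore determines it.
\end{proof}

\end{document}
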